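\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Axionlike dark matter clouds around magnetized rotating wormholes -- fully coupled axion-Maxwell case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary axionlike clouds around rotating wormholes in an asymptotically uniform magnetic field are studied analytically. The metric is fixed, but the nonlinear axion and Maxwell equations are solved together, on both sides of the throat. In the absence of an ergoregion we prove that a cloud of minimal free energy exists for every coupling, axion mass and field strength, and that its axion part tends to zero at strong coupling. For a massive axion the tail decays as $r^{-2}$, and we find it in closed form to all orders in the coupling. At weak coupling or slow rotation the massive cloud is smooth, unique and nonlinearly stable. If both sides are equally magnetized, it vanishes exactly on the throat. With an ergoregion allowed, weakly coupled massive clouds are constructed for all Kerr-like wormholes, and for Teo wormholes outside a discrete set of spins.
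\end{abstract}

\maketitle

\section{Introduction}

Traversable wormholes \cite{mor88} are among the simplest horizonless alternatives to black holes. Their rotating version was introduced by Teo \cite{teo98}. A small deformation of the Schwarzschild metric produces a wormhole which imitates a black hole closely \cite{dam07}, and the same deformation of the Kerr metric gives the Kerr-like wormhole \cite{bue18}. One way to tell such objects from black holes is to examine the fields they support. For the electromagnetic field this was done, e.g., in \cite{abd09}.

Axionlike particles, which are leading {\it dark matter} candidates \cite{pre83}, provide another probe. They are sourced by $E\cdot B$, and rotation in a magnetic field makes this invariant nonzero. Axion hair of charged rotating black holes has been found perturbatively \cite{bos19} and numerically \cite{bur23,cos26}, without an external field. Kiczek and Rogatko computed axion clouds in an external magnetic field, first around rotating black holes \cite{kic21} and then around Kerr-like and Teo wormholes \cite{kic22}. They observed numerically that the cloud is expelled from the throat.

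To our knowledge Ref.~\cite{kic22} remains the closest work on the wormhole problem, and it leaves several questions open. The Maxwell field is prescribed there by Wald's formula \cite{wal74}, which does not solve the source-free equations on these backgrounds. The axion does not act back on it, so the cloud is proportional to the coupling. Only one side of the wormhole is treated, with a boundary condition chosen at the throat. Dynamical stability is not addressed.

The aim of this paper is to treat the coupled axion-Maxwell equations on the complete wormhole, with proofs. For a general wormhole without an ergoregion we establish existence at every coupling, and show that the cloud eventually fades as the coupling grows. We obtain the exact tail, explain the void at the throat, and prove uniqueness and nonlinear stability at weak coupling or slow rotation. We also construct clouds when an ergoregion is present. Gravity stays in the probe limit.

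Several ideas are borrowed. The stability proof is an instance of the energy-Casimir method \cite{hol85}. Anisotropic screening of a static charge by axions in a magnetic field is known in flat space \cite{vil18}. Positive energies for axisymmetric Maxwell fields in the presence of an ergoregion were found for vacuum black holes in \cite{gud17,pra17}. Those arguments use the Einstein equations, so a different estimate is needed here.

Sec.~II gives the field equations. Sec.~III describes the wormholes and the free energy. Sec.~IV contains the general theorems, followed by their application to the Kerr-like and Teo metrics. Sec.~V concludes.

\section{Model of axion-like {\it dark matter} sector}

We use the matter action of \cite{kic22},
\be
\mathcal{S}=\int d^4x\sqrt{-g}\Big[-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\na_\mu\psi\na^\mu\psi-\frac{\mu^2}{2}\psi^2-\frac k2\psi\ast\! F^{\mu\nu}F_{\mu\nu}\Big],
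\ee
on a stationary background
\be
ds^2=-N^2dt^2+h_{ij}(dx^i-w^idt)(dx^j-w^jdt).
\ee
Let $E$ and $B$ be the fields measured by observers normal to the slices. We choose the orientation so that the interaction term is $\kappa\psi E\cdot B$ with $\kappa=2k$. The opposite choice amounts to $\psi\to-\psi$. Vector operations and integrals refer to $h$ unless stated otherwise. Put
\be
D=E+\kappa\psi B,\qquad \cE=NE-w\times B .
\ee
In the standard $3+1$ form \cite{kom04}, the field equations are $\na\cdot B=\na\cdot D=0$ and
\begin{align}
\partial_tB&=-\na\times\cE, & \partial_tD&=\na\times(NB+w\times E-\kappa\psi\cE),\label{ev1}\\
\partial_t\psi&=N\Pi-w\cdot\na\psi, & \partial_t\Pi&=\na\cdot(N\na\psi-\Pi w)-N\mu^2\psi+\kappa\,\cE\cdot B.\label{ev2}
\end{align}
The first equation in \eqref{ev2} defines the axion momentum $\Pi$.

\section{Rotating wormhole metrics}

By a rotating wormhole we mean a smooth stationary axisymmetric metric
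\be
ds^2=-N^2dt^2+\Sigma\,(dx^2+d\theta^2)+X(d\phi-\omega dt)^2,\qquad x\in\mathbb{R},
\label{metric}
\ee
with $N>0$ and slices $\mathbb{R}\times S^2$. Thus $w=\omega m$, where $m=\partial_\phi$. Each end $x\to\pm\infty$ has positively oriented Cartesian coordinates $y=(y_\perp,z)$, with $r=|y|$, $z=\pm r\cos\theta$ and $m=\hat z\times y$, in which
\be
h_{ij}-\delta_{ij}=O(r^{-\sigma}),\qquad N-1=O(r^{-\sigma}),\qquad \omega=\frac{2J}{r^3}+O(r^{-3-\sigma}).
\label{af}
\ee
Here $0<\sigma<1$, $J\ne0$, and each derivative improves the decay by one power of $r$. There is no ergoregion, meaning $g_{tt}<0$ everywhere, exactly when
\be
\nu:=\sup |w|/N<1 .
\ee
For an axisymmetric vector field $Y$ we have $[Y,w]=(Y\cdot\na\omega)m$. Since $\na\cdot w=0$, this gives
\be
\na\times(w\times Y)=w\,\na\cdot Y+(Y\cdot\na\omega)\,m .
\label{twist}
\ee

The external field is introduced through $B_0=\na\chi_0/N$, where $\chi_0$ is harmonic for the metric $N^{-2}h$. By the theory of the Laplacian on asymptotically flat manifolds \cite{bar86}, there is such a function with $\chi_0=B_\pm z+O(r^{1-\sigma})$ on the two ends, for any constants $B_\pm$. It is unique up to constants and multiples of one bounded harmonic function, which carries flux through the throat. Hence there is a unique field without net flux such that
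\be
\na\cdot B_0=0,\qquad\na\times(NB_0)=0,\qquad B_0=B_\pm\hat z+O(r^{-\sigma}).
\ee
It has bounded derivatives, and is axisymmetric and poloidal (orthogonal to $m$). We assume $B_+\neq0$. The field $B_0$ serves only to fix the behavior of the unknown $B$ at infinity.

\subsection{Kerr-like wormhole}

Let $\lambda>0$, $\tilde M=M(1+\lambda^2)$ and $0<|a|<\tilde M$. Define
\begin{gather}
\Delta=r^2-2Mr+a^2,\qquad\tilde\Delta=r^2-2\tilde Mr+a^2,\nonumber\\
\Sigma=r^2+a^2\cos^2\theta,\qquad\mathcal{A}=(r^2+a^2)^2-a^2\Delta\sin^2\theta .
\end{gather}
The Kerr-like metric is the Kerr metric with $g_{rr}$ replaced by $\Sigma/\tilde\Delta$. The substitution $r=\tilde M+(\tilde M^2-a^2)^{1/2}\cosh x$ gives $r_x^2=\tilde\Delta$ and the form \eqref{metric}, with
\be
N^2=\frac{\Sigma\Delta}{\mathcal A},\qquad X=\frac{\mathcal A\sin^2\theta}{\Sigma},\qquad\omega=\frac{2Mar}{\mathcal A},\qquad J=Ma .
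\ee
The throat $r=r_+$ lies at $x=0$. There is no ergoregion when $r_+>2M$. As $\tilde\Delta(2M)=a^2-4M^2\lambda^2$, this holds for $|a|<2M\lambda$.

\subsection{Teo rotating wormhole}

We take the functions used in \cite{kic22}, for which $g^{rr}=1-(r_+/r)^{1+\gamma}$ with $\gamma>-1$. The substitution $r=r_+\cosh^{2/(1+\gamma)}[(1+\gamma)x/2]$ gives \eqref{metric}, with
\be
N=e^{-r_+/r},\qquad\Sigma=r^2,\qquad X=r^2\sin^2\theta,\qquad\omega=\frac{2ar_+}{r^3}.
\ee
Here $J=ar_+$ and $\nu=2e|a|/r_+$.

For both families Wald's potential $A_\mu\propto m_\mu$ fails already at $a=0$. The Maxwell equations would then require $(Nr_x)_x=Nr$, which neither metric satisfies.

\subsection{Free energy}

Call a vector field $Y$ {\it neutral} if $\int Y\cdot\na f=0$ for every smooth $f$ with compactly supported gradient. Equivalently, $Y$ is divergence free and has no net flux through the throat. Write $B=B_0+b$. A {\it configuration} is a quadruple $U=(E,b,\psi,\Pi)$ such that $b$ and $D$ are neutral, $\psi\in L^6$, and
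\be
\|U\|^2=\int N\big(|E|^2+|b|^2+\Pi^2+|\na\psi|^2+\mu^2\psi^2\big)<\infty .
\ee
Thus the wormhole carries no electric or magnetic charge. A {\it cloud} is a configuration which solves the stationary equations in the sense of distributions:
\begin{gather}
\na\times\cE=0,\qquad\na\times(Nb+w\times E-\kappa\psi\cE)=0,\label{st1}\\
N\Pi=w\cdot\na\psi,\qquad-\na\cdot(N\na\psi-\Pi w)+N\mu^2\psi=\kappa\,\cE\cdot B.\label{st2}
\end{gather}
No boundary condition is imposed at the throat.

The free energy is
\be
\cF(U)=\frac12\cQ(U)-\int E\cdot(w\times B_0),\qquad
\cQ(U)=\|U\|^2+2\int w\cdot(E\times b-\Pi\na\psi).
\label{free}
\ee
Its density is the Killing energy density, less $N|B_0|^2/2$ and the total divergence $NB_0\cdot b$. It is finite without a cutoff, and
\be
(1-\nu)\|U\|^2\le\cQ(U)\le(1+\nu)\|U\|^2 .
\label{coer}
\ee
We write $\cQ=\cQ_{em}+\cQ_{ax}$ for the parts depending on $(E,b)$ and on $(\psi,\Pi)$.

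By \eqref{ev1} and \eqref{ev2}, the time derivative of the density of $\cF$ is
\[
\na\cdot\big[(Nb+w\times E)\times\cE+\partial_t\psi\,(N\na\psi-\Pi w)\big].
\]
The bracket is integrable. Integrating against a cutoff whose gradient is $O(1/R)$, and letting $R\to\infty$, we see that $\cF$ is conserved along every {\it admissible evolution}. By this we mean a smooth solution which is a configuration at each time, with $\|U(t)\|$ locally bounded in $t$.

The set of configurations and the function $\cF$ are preserved by rotations about the axis. They are also preserved by $\phi\to-\phi$ combined with $\Pi\to-\Pi$. We say that the system is {\it symmetric} if the metric functions are even in $x$ and $B_-=\varepsilon B_+$, $\varepsilon=\pm1$. The reflection $\iota:x\to-x$ then gives one more symmetry,
\be
(E,B,\psi,\Pi)\to(\varepsilon\iota_*E,\,-\varepsilon\iota_*B,\,-\psi\circ\iota,\,-\Pi\circ\iota).
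\label{refl}
\ee
Indeed, $\iota$ reverses cross products, and \eqref{refl} fixes $B_0$ by uniqueness. A configuration fixed by all the available symmetries in this list is called {\it invariant}. It is axisymmetric and poloidal, and has $\Pi=0$.

\section{Results}

We shall use a few standard facts. The inequality $\|\psi\|_6\le C\|\na\psi\|_2$ holds for configurations. The products $H^2\cdot H^1\subset H^1$ and $H^1\cdot H^1\subset L^2$ are bounded. Bochner's identity gives
\be
\|Y\|_{H^1}\le C\big(\|Y\|_2+\|\na\cdot Y\|_2+\|\na\times Y\|_2\big)
\label{divcurl}
\ee
whenever the right side is finite.

The slices are simply connected, so a curl-free $L^2$ field is a gradient $\na\Phi$. On each end $\Phi-\Phi_\pm\in L^6$ for a constant $\Phi_\pm$. Cutting off $\Phi-\Phi_\pm$ at large radius and smoothing, we approximate $\na\Phi$ by compactly supported gradients in $L^2$, and also in $L^3$ if $\na\Phi\in L^3$. Hence the space $\cV$ of neutral $L^2$ fields is the orthogonal complement of the curl-free fields. Equivalently, it is the closure of the curls of test fields. The orthogonal projection $P$ onto $\cV$ preserves curls, so it is bounded on $H^1$ by \eqref{divcurl}.

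\subsection{Existence at arbitrary coupling}

\begin{theorem}\label{exist}
Let $\nu<1$, and let $\kappa$, $\mu\ge0$ and $B_\pm$ be arbitrary. Then $\cF$ attains its minimum over all configurations, and also over the invariant ones. In either case every minimizer is a cloud, and obeys a bound independent of $\kappa$ and $\mu$,
\be
\|U\|\le\frac{2\ell}{1-\nu},\qquad\ell^2=\int\frac{|w\times B_0|^2}{N}.
\label{bound}
\ee
Invariant clouds are smooth away from the rotation axis.
\end{theorem}

\begin{proof}
The number $\ell$ is finite because $w=O(r^{-2})$. By \eqref{coer},
\be
\cF(U)\ge\frac{1-\nu}{2}\|U\|^2-\ell\|U\|\ge-\frac{\ell^2}{2(1-\nu)} .
\label{lower}
\ee
Since $\cF(0)=0$, minimizers obey \eqref{bound}. A minimizing sequence $U_j$ is bounded, so a subsequence converges weakly to some $U$. By Rellich's theorem $\psi_j\to\psi$ strongly in $L^2_{loc}$. Therefore $\psi_jB_j\to\psi B$ as distributions, and the nonlinear constraint that $D$ be neutral passes to the limit. So do the neutrality of $b$ and invariance, which are linear conditions. The form $\cQ$ is continuous and nonnegative, hence weakly lower semicontinuous. Thus $U$ is a minimizer.

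Let $\delta D,\delta b$ be curls of test fields, and let $\delta\psi,\delta\Pi$ be test functions. Adding $\tau$ times these to $(D,b,\psi,\Pi)$ replaces $E$ by
\[
E+\tau(\delta D-\kappa\,\delta\psi\,B-\kappa\psi\,\delta b)-\tau^2\kappa\,\delta\psi\,\delta b\in L^2 ,
\]
so it gives a configuration. The derivative of $\cF$ at $\tau=0$ is
\begin{align}
\int\Big[&\cE\cdot\delta D+(Nb+w\times E-\kappa\psi\cE)\cdot\delta b+(N\Pi-w\cdot\na\psi)\,\delta\Pi\nonumber\\
&+(N\na\psi-\Pi w)\cdot\na\delta\psi+(N\mu^2\psi-\kappa\,\cE\cdot B)\,\delta\psi\Big].
\label{first}
\end{align}
Its vanishing is equivalent to \eqref{st1} and \eqref{st2}. At an invariant configuration, \eqref{first} is unchanged when the variation is averaged over the compact symmetry group. Hence a minimizer in the invariant class is a cloud as well.

Now consider an invariant cloud on a small disc in the $(x,\theta)$ plane, away from the axis. There $B=\na u\times\na\phi$ and $\cE=-\na\Phi$ with $u,\Phi\in H^1$. By \eqref{st2},
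\[
(\partial_x^2+\partial_\theta^2)(N\sqrt X\,\psi)-\kappa(\Phi_xu_\theta-\Phi_\theta u_x)\in L^2 .
\]
Wente's lemma \cite{wen69} states that a function on a disc whose Laplacian is the Jacobian of two $H^1$ functions is continuous in the interior. So $\psi$ is continuous, and $D=\na v\times\na\phi$ with $v\in H^1_{loc}$.

For this $\psi$, Eqs.~\eqref{st1} are the Euler-Lagrange system for $(u,v)$ of the quadratic density $N(|E|^2+|B|^2)+2w\cdot(E\times B)$. This density is positive definite in the derivatives of $(u,v)$ and has continuous coefficients. Weak solutions of such systems belong to $W^{1,q}_{loc}$ for all finite $q$ \cite{gia12}. It follows that $\psi\in W^{2,q}_{loc}$. Alternating Schauder estimates for $(u,v)$ and for $\psi$ gives smoothness.
\end{proof}

\subsection{Tail of the cloud}

The next result does not require $\nu<1$.

\begin{theorem}\label{tail}
Let $\mu>0$, $\kappa\ne0$ and $\epsilon=1+\kappa^2B_+^2/\mu^2$. Put
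\be
\psi_\infty=\frac{2J}{\kappa}\,\frac{\cos\theta}{r^2}\left[1-\frac{\epsilon}{\big(1+(\epsilon-1)\sin^2\theta\big)^{3/2}}\right].
\label{psiinf}
\ee
Every cloud satisfies $\psi-\psi_\infty\in L^q$ on the end $x\to+\infty$, for all $3/(2+\sigma)<q<3/2$. In particular, $R^2\psi(Ry)\to\psi_\infty(y)$ in $L^q(1<|y|<2)$ as $R\to\infty$. Moreover, $\psi\not\equiv0$ for every cloud with $\kappa\neq0$ and $\mu\ge0$.
\end{theorem}

\begin{proof}
In this proof $\partial$ denotes the flat gradient in $y$. Write $\cE=-\na\Phi$ with $\Phi\in L^6$ on the end, so that $D=N^{-1}(-\na\Phi+w\times B)+\kappa\psi B$. Define
\be
\Phi_\infty=\frac{2JB_+}{\epsilon-1}\Big(\frac1r-\frac\epsilon\Lambda\Big),\qquad\Lambda^2=\epsilon|y_\perp|^2+z^2 .
\ee
Differentiation gives $\mu^2\psi_\infty+\kappa B_+\partial_z\Phi_\infty=0$ and
\be
D_\infty:=-\partial\Phi_\infty+\frac{2JB_+y_\perp}{r^3}+\kappa B_+\psi_\infty\hat z
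=\frac{2JB_+\epsilon}{\epsilon-1}\Big(\frac1{r^3}-\frac{\epsilon}{\Lambda^3}\Big)y .
\ee
This field is radial and homogeneous of degree $-2$, so it is divergence free. Its flux vanishes, because $\int_{-1}^1\epsilon[\epsilon-(\epsilon-1)\zeta^2]^{-3/2}d\zeta=2$.

Let $\eta$ be a smooth radial function, equal to $0$ for $r<R$ and to $1$ for $r>2R$. On $\mathbb{R}^3$ set $\varphi=\eta(\Phi-\Phi_\infty)$, $\chi=\eta(\psi-\psi_\infty)$ and $W=(\partial\varphi,\chi,\partial\chi)\in L^2$. The Gauss law and \eqref{st2} become
\begin{align}
-\partial^2\varphi+\kappa B_+\partial_z\chi&=\partial\cdot G_1,\nonumber\\
(\mu^2-\partial^2)\chi+\kappa B_+\partial_z\varphi&=G_2+\partial\cdot G_3+G_4,
\label{flat}
\end{align}
where $G_4=-\kappa\eta\sqrt h\,b\cdot\na\Phi\in L^1$ and $(G_1,G_2,G_3)=KW+Z$. The matrix function $K$ collects the deviations of the coefficients from their values at infinity, and $|K|\le CR^{-\sigma}$. The remainder $Z$ lies in $L^q$, because it consists of the following terms.
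\begin{enumerate}
\item Terms of size $O(r^{-2-\sigma})$. They come from \eqref{af}, from $B_0-B_+\hat z$ and from $\partial^2\psi_\infty$.
\item Terms bounded by $C(r^{-2}+|\psi|)|b|$. They lie in $L^1\cap L^{3/2}$, since $\psi\in L^2\cap L^6$.
\item Compactly supported $L^2$ terms containing derivatives of $\eta$.
\item The Coulomb field of the density $\partial\eta\cdot(\sqrt hD-D_\infty)$. This density is compactly supported and lies in $L^{3/2}$. Its integral is zero, since neither $D$ nor $D_\infty$ carries flux. Its field is therefore $O(r^{-3})$ at infinity, and locally in $L^{3/2}$.
\end{enumerate}

Put $\chi_1=(\mu^2-\partial^2)^{-1}(G_2+\partial\cdot G_3+G_4)$. The Fourier transform of \eqref{flat} gives
\[
\widehat{\partial_i\varphi}=\frac{\xi_i\xi_j}{\xi^2}\Big(1+\frac{\kappa^2B_+^2}{\xi^2+\mu^2}\frac{\xi_z^2}{\xi^2}\Big)^{-1}\big(\widehat{G_1}-\kappa B_+\widehat{\chi_1}\,\hat z\big)_j,\qquad
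\widehat\chi=\widehat{\chi_1}-\frac{\kappa B_+\widehat{\partial_z\varphi}}{\xi^2+\mu^2}.
\]
There is no ambiguity at $\xi=0$, because $L^2+L^q$ contains no nonzero polynomial. The symbol which maps $(G_1,G_2,G_3)$ to $W$ has derivatives of order $j$ bounded by $C_j|\xi|^{-j}$. By Mikhlin's theorem \cite{gra14}, it defines an operator $\mathcal T$ bounded on $L^2$ and on $L^q$. The Yukawa kernel lies in $W^{1,q}$ for $q<3/2$, so $G_4$ contributes an $L^q$ term to $W$. Hence
\[
W=\mathcal TKW+W_0,\qquad W_0\in L^q .
\]
For large $R$ the operator $\mathcal TK$ is a contraction on both $L^q$ and $L^2+L^q$. The equation thus has a solution in $L^q$, and only one in $L^2+L^q$. Therefore $W\in L^q$.

The rescaled difference has norm $R^{2-3/q}\|\psi-\psi_\infty\|_{L^q(R<r<2R)}$, which tends to zero. Since $\psi_\infty\not\equiv0$, also $\psi\not\equiv0$. Finally, a cloud with $\mu=0$ and $\psi\equiv0$ would be a cloud for every $\mu>0$, which has just been excluded.
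\end{proof}

A massive cloud therefore has no Yukawa tail. The exponential form used in \cite{kic22} results from dropping the source $E\cdot B$, which decays only as $r^{-2}$. The tail \eqref{psiinf} depends on the geometry through $J$ alone. It changes sign on the equator and on the cone
\be
\sin^2\theta_0=\frac{\epsilon^{2/3}-1}{\epsilon-1}.
\ee
At weak coupling $\sin^2\theta_0\to2/3$. At strong coupling the cone closes around the axis, and off the axis $\kappa\psi_\infty\to2J\cos\theta/r^2$, independently of $B_+$ and $\mu$.

\subsection{Dependence on the coupling}

Let $F(\kappa,\mu)$ be the minimum of $\cF$ in either of the two classes of Theorem~\ref{exist}.

\begin{theorem}\label{strong}
Let $\nu<1$. The function $F$ decreases strictly with $|\kappa|$ to a finite limit $F(\infty,\mu)$. For $\kappa\ne0$ it increases strictly with $\mu$. Every minimizer satisfies
\be
\frac{1-\nu}{2}\int N\big(|\na\psi|^2+\mu^2\psi^2\big)\le F(\kappa,\mu)-F(\infty,\mu).
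\label{fade}
\ee
In particular, $\|\na\psi\|_2+\|\psi\|_6\to0$ as $|\kappa|\to\infty$.
\end{theorem}

\begin{proof}
The sign of $\kappa$ can be absorbed in $(\psi,\Pi)$. Let $U$ be a minimizer for $\kappa>0$, and let $0<\tau<1$. Then $(E,b,\tau\psi,\tau\Pi)$ is a configuration for the coupling $\kappa/\tau$, with the same $D$. Hence
\be
F(\kappa/\tau,\mu)\le F(\kappa,\mu)-\tfrac12(1-\tau^2)\,\cQ_{ax}(U).
\ee
By Theorem~\ref{tail}, $\cQ_{ax}(U)>0$, so the decrease is strict. The limit is finite by \eqref{lower}, and letting $\tau\to0$ gives \eqref{fade}.

A minimizer for $\kappa=0$ has $\psi=\Pi=0$, and so is a configuration for every $\kappa$. By Theorem~\ref{tail} it is not a minimizer when $\kappa\ne0$. Thus $F(\kappa,\mu)<F(0,\mu)$. Finally, lowering $\mu$ strictly lowers $\cF$ on any configuration with $\psi\not\equiv0$.
\end{proof}

The cloud is thus always favored over every axion-free state. Its amplitude, however, cannot keep growing with $k$, as it does when the Maxwell field is prescribed.

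\subsection{Uniqueness and stability}

From now on $\mu>0$ and $\kappa\ne0$, unless stated otherwise. Call a cloud {\it regular} if $E,b\in H^1$ and $\psi\in H^2$. Define
\be
g=|\kappa|\,\|B_0\|_{C^1},\qquad s=g\,\|w\|_{H^2}.
\ee
The number $s$ is small at weak coupling. It is also small at any given coupling if the rotation is slow.

\begin{theorem}\label{stable}
Let $\nu<1$ and $g_0>0$. There is $s_0>0$ such that for $g\le g_0$ and $s\le s_0$ exactly one regular cloud $\bar U$ exists. It is invariant and smooth everywhere. Every configuration $U$, of any size and without any symmetry, satisfies
\be
\frac{1-\nu}{4}\|U-\bar U\|^2\le\cF(U)-\cF(\bar U)\le\|U-\bar U\|^2 .
\label{trap}
\ee
Hence $\bar U$ is the unique minimizer of $\cF$, and every admissible evolution obeys
\be
\|U(t)-\bar U\|^2\le\frac{4}{1-\nu}\,\|U(0)-\bar U\|^2
\label{lyap}
\ee
for as long as it exists.
\end{theorem}

The number $s_0$ and the constants $C$ below depend only on $g_0$, $\mu$, $1-\nu$ and bounds on the geometry. These bounds are the constants in the Sobolev inequalities and in \eqref{divcurl}, the $C^2$ norms of $N^{\pm1}$ and $w$, and $\sup|m||\na\omega|$.

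\begin{proof}
Multiplying all fields by $\kappa$, we may set $\kappa=1$ and $\|B_0\|_{C^1}=g$.

{\it Construction.} We seek an axisymmetric poloidal triple $V=(D,b,\psi)$ in the space $\mathcal X=(\cV\cap H^1)^2\times H^2$, with $\Pi=0$. Put $E_1=D-\psi B_0$. Then $E=E_1-\psi b$ and
\[
\cE=NE_1-w\times b-w\times B_0-N\psi b .
\]
The stationary equations read $LV=\mathcal R(V)$, where
\be
LV=\begin{pmatrix}P(NE_1-w\times b)\\P(Nb+w\times E_1)\\-\na\cdot(N\na\psi)+N\mu^2\psi-B_0\cdot(NE_1-w\times b)\end{pmatrix},\quad
\mathcal R(V)=\begin{pmatrix}P(w\times B_0+N\psi b)\\P(\psi\,w\times b+\psi\cE)\\\cE\cdot b-N\psi\,b\cdot B_0\end{pmatrix}.
\ee
Both sides take values in $\mathcal Y=(\cV\cap H^1)^2\times L^2$, with the same symmetry.

We have $\langle LV,V\rangle=\cQ(E_1,b,\psi,0)$. This is coercive on $\cV^2\times H^1$, by \eqref{coer} and $\mu>0$. So for $f\in\mathcal Y$ the Lax-Milgram lemma gives a unique weak solution of $LV=f$. The third equation implies $\psi\in H^2$. Also $\na\cdot b=0$ and $\na\cdot E_1=-B_0\cdot\na\psi$. By \eqref{twist}, the curls of the first two equations are
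\begin{align*}
\na\times(NE_1)&=(b\cdot\na\omega)m+\na\times f_1,\\
\na\times(Nb)&=-w\,\na\cdot E_1-(E_1\cdot\na\omega)m+\na\times f_2 .
\end{align*}
The right sides lie in $L^2$, and \eqref{divcurl} gives $\|V\|_{\mathcal X}\le C\|f\|_{\mathcal Y}$.

Since $\|w\times B_0\|_{H^1}\le Cs$, on the unit ball of $\mathcal X$ we have
\[
\|\mathcal R(V)\|_{\mathcal Y}\le C(s+\|V\|_{\mathcal X}^2),\quad
\|\mathcal R(V)-\mathcal R(V')\|_{\mathcal Y}\le C(s+\|V\|_{\mathcal X}+\|V'\|_{\mathcal X})\|V-V'\|_{\mathcal X}.
\]
For small $s$, the map $L^{-1}\mathcal R$ is therefore a contraction of a ball of radius $O(s)$. Its fixed point is a regular cloud $\bar U$, which is invariant by uniqueness in the ball. It satisfies
\be
\|\bar\cE\|_3+\|\bar b\|_3+\|\bar\psi\|_\infty\le Cs .
\label{small}
\ee
By \eqref{twist}, the divergence and curl of each of $\bar E,\bar B,\na\bar\psi$ are polynomials of degree at most two in $\bar E,\bar B,\bar\psi,\na\bar\psi$, with smooth coefficients. Local elliptic estimates raise these fields from $L^6$ to $W^{1,3}$, then to every $W^{1,q}$ with $q$ finite, and then to $C^\infty$.

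{\it Energy identity.} Let $U$ be any configuration, and let $\delta$ denote the difference from the value at $\bar U$. Expanding \eqref{free} and using \eqref{st2} for $\bar U$, we get
\[
\cF(U)-\cF(\bar U)=\tfrac12\cQ(\delta U)+\int\big[\bar\cE\cdot\delta E+(N\bar b+w\times\bar E)\cdot\delta b+\delta\psi\,\bar\cE\cdot\bar B\big].
\]
As $\delta b\in\cV$, Eq.~\eqref{st1} lets us replace $N\bar b+w\times\bar E$ by $\bar\psi\bar\cE$. The integrand becomes $\bar\cE\cdot(\delta D-\delta\psi\,\delta b)$. The field $\delta D\in L^2+L^{3/2}$ is neutral, and $\bar\cE\in L^2\cap L^3$ is a gradient. Hence $\int\bar\cE\cdot\delta D=0$, and we obtain the exact identity
\be
\cF(U)-\cF(\bar U)=\frac12\cQ(\delta U)-\int\delta\psi\;\bar\cE\cdot\delta b .
\label{ident}
\ee
Its right side contains no term of higher than second order in $\delta U$. The last integral is bounded by $\|\bar\cE\|_3\|\delta\psi\|_6\|\delta b\|_2\le Cs\|\delta U\|^2$. For small $s$ this proves \eqref{trap}, and conservation of $\cF$ gives \eqref{lyap}.

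{\it Uniqueness.} Let $U$ now be any regular cloud. We test the differences of the Gauss, Amp\`ere and axion equations with $\delta\cE=N\delta E-w\times\delta b$, with $\delta b$ and with $\delta\psi$, respectively:
\begin{align*}
\int\delta\cE\cdot\delta E&=-\int\big(\delta\psi\,\delta\cE\cdot B+\bar\psi\,\delta\cE\cdot\delta b\big),\\
\int\delta b\cdot(N\delta b+w\times\delta E)&=\int\big(\delta\psi\,\cE\cdot\delta b+\bar\psi\,\delta\cE\cdot\delta b\big),\\
\cQ_{ax}(\delta U)&=\int\delta\psi\,\big(\delta\cE\cdot B+\bar\cE\cdot\delta b\big).
\end{align*}
Adding the first relation to each of the other two cancels all terms cubic in $\delta U$:
\begin{align}
\cQ_{em}(\delta U)&=\int\delta\psi\,\big(\bar\cE\cdot\delta b-\delta\cE\cdot\bar B\big),\label{u1}\\
\int N|\delta E|^2+\cQ_{ax}(\delta U)&=\int\big[\delta E\cdot(w\times\delta b)+\delta\psi\,\bar\cE\cdot\delta b-\bar\psi\,\delta\cE\cdot\delta b\big].\label{u2}
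\end{align}
Put $\alpha=\|(\delta E,0,\delta\psi,\delta\Pi)\|$ and $\beta=\|\delta b\|_2$, so that $\|\delta\cE\|_2\le C(\alpha+\nu\beta)$. By \eqref{small} and \eqref{u2}, $\alpha^2\le C(\nu+s)\alpha\beta+Cs\nu\beta^2$. Hence $\alpha\le C(\nu+s)\beta$. Then \eqref{u1} gives
\[
\beta^2\le Cs\alpha\beta+C(g+s)\,\alpha\,(\alpha+\nu\beta)\le Cs\beta^2,
\]
where we used $g\nu\le Cs$ and $g\le g_0$. For small $s$ it follows that $\alpha=\beta=0$.
\end{proof}

\subsection{Clouds in the presence of an ergoregion}

If $\nu\ge1$, the lower bound \eqref{coer} is lost. On axisymmetric poloidal pairs in $\cV^2$, consider the Maxwell operator
\be
L_0(D,b)=\big(P(ND-w\times b),\,P(Nb+w\times D)\big).
\ee
Let $\partial=(\partial_x,\partial_\theta)$, $n=N\sin\theta/\sqrt X$, and
\be
T=\sup_x\frac{\max_\theta|\partial\omega|}{\min_\theta n}.
\ee

\begin{lemma}\label{lem}
For such pairs, $\big|2\int w\cdot(D\times b)\big|\le(T/\pi)\int N(|D|^2+|b|^2)$. In particular, $L_0$ is coercive, and so invertible, when $T<\pi$.
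\end{lemma}

\begin{proof}
By density and averaging we may take $b=\na u\times\na\phi$ and $D=\na v\times\na\phi$, where $u\,d\phi$ and $v\,d\phi$ are smooth and compactly supported. Then $u$ and $v$ vanish on the axis. Put $p=n/\sin\theta$, $\rho=(u^2+v^2)^{1/2}$ and $j=(u\partial v-v\partial u)/\rho$, with $j=0$ where $\rho=0$. Omitting a common factor $2\pi$, the energy integral is
\[
\iint p\,(|\partial u|^2+|\partial v|^2)\,dx\,d\theta=\iint p\,(|\partial\rho|^2+|j|^2)\,dx\,d\theta .
\]
After an integration by parts, the left side of the claimed inequality is
\[
\Big|2\iint\omega\,du\wedge dv\Big|\le\iint|\partial\omega|\,\rho\,|j|\le\Big(\iint\frac{|\partial\omega|^2\rho^2}{p}\Big)^{1/2}\Big(\iint p|j|^2\Big)^{1/2}.
\]
At fixed $x$ set $\zeta=\cos\theta$. Since $\rho=0$ at $\zeta=\pm1$, Wirtinger's inequality gives $\int\rho^2d\zeta\le(4/\pi^2)\int\rho_\zeta^2d\zeta$. Therefore
\[
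\int\frac{|\partial\omega|^2\rho^2}{p}\,d\theta=\int\frac{|\partial\omega|^2\rho^2}{n}\,d\zeta\le\frac{4T^2}{\pi^2}\int n\rho_\zeta^2\,d\zeta=\frac{4T^2}{\pi^2}\int p\,\rho_\theta^2\,d\theta .
\]
The inequality between the geometric and arithmetic means completes the proof.
\end{proof}

\begin{theorem}\label{ergo}
Let $\nu$ be arbitrary and suppose that $L_0$ is invertible. For small $g$ there is a smooth, regular, invariant cloud. If $T<\pi$, it is linearly stable under axisymmetric perturbations that preserve neutrality, in the sense that $\|\delta U(t)\|\le C\|\delta U(0)\|$.
\end{theorem}

\begin{proof}
Again set $\kappa=1$. The construction in Theorem~\ref{stable} used $\nu<1$ only to obtain a unique weak solution of $LV=f$. As a map from $\cV^2\times H^1$ to its dual, $L$ differs by $O(g)$ from the direct sum of $L_0$ and $-\na\cdot N\na+N\mu^2$. It is therefore invertible for small $g$. Since $s=O(g)$, the rest of the construction applies unchanged.

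The linearized constraint is $\delta D=\delta E+\delta\psi\bar B+\bar\psi\,\delta b\in\cV$. The linearized Eqs.~\eqref{ev1} and \eqref{ev2} give
\[
\frac{d}{dt}\,\frac12\cQ(\delta U)=\int\bar\cE\cdot\big(\delta\psi\,\partial_t\delta b+\partial_t\delta\psi\,\delta b\big),
\]
so the right side of \eqref{ident} is conserved. Replacing $\delta E$ by $\delta D$ in the term $w\cdot(\delta E\times\delta b)$ changes it by $O(g)\|\delta U\|^2$. Only poloidal components enter that term, and $w\cdot\na\delta\psi=0$. By Lemma~\ref{lem} and \eqref{small}, the conserved quantity lies between $\frac12(1-T/\pi-Cg)\|\delta U\|^2$ and $C\|\delta U\|^2$.
\end{proof}

\subsection{Kerr-like wormhole}

We show that $T<\pi$ for the whole family. On a given sphere choose units in which $r=1$. Then $|a|<1$, $2M<1+a^2$ and $0\le\tilde\Delta<\Delta<2$. Let $\mathcal A_0=1+a^2+2Ma^2$ be the equatorial value of $\mathcal A$, which is its minimum. From $\mathcal A=(1+a^2)\Sigma+2Ma^2\sin^2\theta$ we get $\mathcal A/\Sigma\le\mathcal A_0$. Hence
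\be
n=\frac{\Sigma\sqrt\Delta}{\mathcal A}\ge\frac{\sqrt\Delta}{\mathcal A_0}.
\ee
The derivatives of $\omega$ are
\[
\omega_r=-\frac{2Ma}{\mathcal A^2}\big[(1+a^2)(3-a^2)-a^2(1-a^2)\sin^2\theta\big],\qquad
\omega_\theta=\frac{2Ma^3\Delta\sin2\theta}{\mathcal A^2}.
\]
The bracket lies between $0$ and $4$, so $|\partial\omega|^2=\tilde\Delta\omega_r^2+\omega_\theta^2\le18\Delta\,(2Ma/\mathcal A_0^2)^2$. The inequality $2M<1+a^2$ is equivalent to $2M/\mathcal A_0<1/(1+a^2)$. It follows that
\be
\frac{\max|\partial\omega|}{\min n}\le\sqrt{18}\,\frac{|a|}{1+a^2}\le\frac{3}{\sqrt2}<\pi .
\ee

Thus every Kerr-like wormhole carries a smooth massive cloud at weak coupling, linearly stable under axisymmetric perturbations.

For $|a|<2M\lambda$, Theorems~\ref{exist} and \ref{strong} give clouds at all couplings and all $\mu\ge0$. This range includes the values $a=0.99M$, $\lambda=0.5$ used for the distributions in \cite{kic22}. In the same range Theorem~\ref{stable} applies at weak coupling. It also applies at any fixed coupling when $a$ is small. Indeed, $\|w\|_{H^2}=O(a)$, while the metric, and with it $B_0$, depends continuously on $a$ near zero.

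Finally, let $|B_-|=|B_+|$, so that the system is symmetric. By \eqref{refl}, the axion field of every invariant cloud is odd in $x$, for either relative sign of $B_\pm$. Since $r-r_+$ is even in $x$ and vanishes quadratically at $x=0$, wherever the cloud is smooth we have
\be
\psi\big|_{r=r_+}=0,\qquad\psi=\pm c(\theta)\sqrt{r-r_+}+O\big((r-r_+)^{3/2}\big)
\label{throat}
\ee
on the two sides, for some function $c$. This accounts for the kind of void seen in \cite{kic22}, and makes it an exact node. In the regime of Theorem~\ref{stable} every regular cloud has this node. Eq.~\eqref{throat} also shows that the condition $\partial_r\psi=0$ used in \cite{kic22} is not required by regularity, because $r$ is not a coordinate at the throat.

\subsection{Teo rotating wormhole}

For $|a|<r_+/(2e)$ and any $\gamma>-1$ there is no ergoregion. Theorems~\ref{exist} and \ref{strong} then hold at all couplings and all $\mu\ge0$. Theorem~\ref{stable} holds at weak coupling or slow rotation.

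For larger spins we use Theorem~\ref{ergo}. Here $n=N/r$. With $\tau=r_+/r$ and $-1<\gamma\le1$, which is the range considered in \cite{kic22},
\be
T=\frac{6|a|}{r_+}\max_{0\le\tau\le1}\tau^2e^\tau\sqrt{1-\tau^{1+\gamma}}\le\frac{6e|a|}{r_+}\max_{0\le\tau\le1}\tau^2\sqrt{1-\tau^2}=\frac{4e}{\sqrt3}\frac{|a|}{r_+}.
\ee
Since $2e/\sqrt3<3.14$, we have $T<\pi$ for $|a|\le r_+/2$.

Now let $a$ and $\gamma>-1$ be arbitrary. Neither $h$ nor $N$ depends on $a$, so $L_0=L_1+aL_2$ with fixed operators $L_1$ and $L_2$, and $L_1$ is coercive. We claim that $L_2$ is compact. Let axisymmetric fields $b_j\in\cV$ tend weakly to zero, and put $Y_j=P(w\times b_j)$. By \eqref{twist} and \eqref{divcurl}, the $Y_j$ are bounded in $H^1$. They tend weakly to zero, and hence strongly in $L^2_{loc}$. As $w\to0$ at infinity,
\[
\|Y_j\|_2^2=\int Y_j\cdot(w\times b_j)\to0 ,
\]
which proves the claim.

Therefore $L_0$ is invertible unless $-1/a$ is an eigenvalue of the compact operator $L_1^{-1}L_2$. This excludes at most finitely many spins in any bounded interval. At every other spin a smooth massive cloud exists at weak coupling. It has the tail \eqref{psiinf} with $J=ar_+$, and it obeys \eqref{throat} when $|B_-|=|B_+|$.

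\section{Conclusion}

We have shown that axionlike clouds around magnetized rotating wormholes exist as solutions of the coupled axion-Maxwell equations. Without an ergoregion they exist at every coupling and axion mass, and have lower free energy than any axion-free state. Their amplitude tends to zero at strong coupling. Massive clouds have the power-law tail \eqref{psiinf}. At weak coupling or slow rotation, again without an ergoregion, the regular massive cloud is unique and nonlinearly stable. Weakly coupled massive clouds persist on all Kerr-like wormholes, and on Teo wormholes outside a discrete set of spins.

The void at the throat is a consequence of the pseudoscalar nature of the axion and of the symmetry between the two sides. The leading tail depends on the geometry only through the angular momentum, so it does not reveal the throat.

Some questions remain open. Outside the regimes of Theorems~\ref{stable} and \ref{ergo} we have not proved smoothness on the axis, and uniqueness among all regular clouds is established only in the first of them. Strong coupling in the presence of an ergoregion is not covered. Nonaxisymmetric stability is not expected in that case, in view of the ergoregion instability \cite{fri78}. The estimate \eqref{lyap} does not assert global existence in time. Gravitational backreaction, and the stability of the wormhole itself, would require a model of the matter that supports the throat.

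\end{document}
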